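\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cF{\mathcal{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}

\title{Two-regular subgraphs of linear hypergraphs\\ via alternating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an $n$-vertex linear $3$-uniform hypergraph without a $2$-regular subhypergraph has $O(n(\log n/\log\log n)^2)$ edges. This improves the bound $n\exp(O(\sqrt{\log n\log\log n}))$ of Janzer, Sudakov and Tomon, and is less than a logarithmic factor away from the known lower bound $\Omega(n\log n)$. For $3$-partite hypergraphs with balanced degrees in each part, we prove that the correct order of magnitude is $n\log n/\log\log n$. The same method lowers the exponent in the $k$-uniform problem from $2-\frac1{k-1}$ to $2-\frac1{k-2}$ for every $k\geq4$.
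\end{abstract}

\section{Introduction}

A hypergraph is \emph{$r$-regular} if it has at least one edge and each of its vertices lies in exactly $r$ edges. The problem of finding the density which forces an $r$-regular subgraph goes back to Erd\H os and Sauer. For graphs and fixed $r\geq3$, Pyber, R\"odl and Szemer\'edi \cite{PRS} proved that average degree $C_r\log\Delta$ is enough, where $\Delta$ is the maximum degree. Janzer and Sudakov \cite{JS} reduced this to $C_r\log\log\Delta$, which is optimal. In $k$-uniform hypergraphs ($k$-graphs) with $k\geq3$, the case $r=2$ is already non-trivial. For large $n$ it was settled by Mubayi and Verstra\"ete \cite{MV} for even $k$, and by Han and Kim \cite{HK} for odd $k$. The extremal hypergraphs there are essentially stars.

Much less is known for \emph{linear} hypergraphs, in which no two edges share more than one vertex. Let $f(n)$ be the largest number of edges in a linear $3$-graph on $n$ vertices with no $2$-regular subhypergraph. This function was introduced by Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{DHL}, who showed that $f(n)=\Omega(n\log n)$ and conjectured that $f(n)=n^{1+o(1)}$. They obtained a polylogarithmic bound for a relaxed problem: $Cn(\log n)^2$ edges force a subhypergraph whose degrees are positive, even and at most $12$. The conjecture itself was proved by Janzer, Sudakov and Tomon \cite{JST}, in the form
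$$f(n)\leq n\exp\big(C\sqrt{(\log n)(\log\log n)}\big).$$
To our knowledge, this has remained the best upper bound. Our main result replaces the exponential factor by a polylogarithmic one, which moreover depends only on the maximum degree.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every $\Delta\geq3$, every linear $3$-graph with $n$ vertices, maximum degree at most $\Delta$ and at least $Cn(\log\Delta/\log\log\Delta)^2$ edges has a $2$-regular subhypergraph. In particular,
$$f(n)\leq Cn\left(\frac{\log n}{\log\log n}\right)^2.$$
\end{theorem}

This also improves the bound of \cite{DHL} for the relaxed problem.

The arguments of \cite{DHL} and \cite{JST} pass to a subhypergraph whose degrees are under control in the following sense. A $3$-partite $3$-graph $H$ with parts $X_1,X_2,X_3$ is \emph{$\mu$-balanced} if, for each $i$, all vertices of $X_i$ have degree at most $\mu e(H)/|X_i|$. The parts may have very different sizes. For such hypergraphs we solve the problem up to a constant factor.

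\begin{theorem}\label{thm:balanced}
If $n$ is sufficiently large, then every $(\log n)^{1/10}$-balanced $3$-partite linear $3$-graph with $n$ vertices and at least $400n\log n/\log\log n$ edges has a $2$-regular subhypergraph. For infinitely many $n$, this fails with $1/9$ in place of $400$, even for $1$-balanced hypergraphs.
\end{theorem}

We turn to higher uniformities, and write $f_2^{(k)}(n)$ for the analogue of $f(n)$ for linear $k$-graphs. For $k\geq4$, the known bounds are
\begin{equation}\label{eq:known}
\Omega_k\big(n^{2-\frac2{k-1}}\big)\leq f_2^{(k)}(n)\leq n^{2-\frac1{k-1}}(\log n)^{O_k(1)}.
\end{equation}
The lower bound is from \cite{JST} and the upper bound from \cite{DHL}. We improve the latter by a power of $n$ for every $k$.

\begin{theorem}\label{thm:k}
For every $k\geq4$ there is a constant $C=C(k)$ such that for all $n\geq3$,
$$f_2^{(k)}(n)\leq Cn^{2-\frac1{k-2}}\left(\frac{\log n}{\log\log n}\right)^{\frac1{k-2}}.$$
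\end{theorem}

\subsection{Hypergraph immersion}

Janzer, Sudakov and Tomon \cite{JST} found a topological application of upper bounds on $f(n)$. A $3$-graph $H$, not necessarily linear, contains a \emph{$0$-immersion} of a closed surface $S$ if the vertices of some triangulation of $S$ can be mapped to $V(H)$ so that triangles go to edges of $H$, and the induced maps on $1$-faces and on $2$-faces are injective. They proved that $n^{2+o(1)}$ edges force a $0$-immersion of some closed surface, while Steiner triple systems show that $\Omega(n^2)$ edges are needed. Their reduction, together with Theorem \ref{thm:main}, gives the following.

\begin{theorem}\label{thm:immersion}
A $3$-graph on $n$ vertices which contains no $0$-immersion of a closed surface has $O(n^2(\log n/\log\log n)^2)$ edges.
\end{theorem}

\noindent\textbf{Organization.} Section \ref{sect:prelim} contains definitions and three simple lemmas. Theorems \ref{thm:main} and \ref{thm:balanced} are proved in Section \ref{sect:main}, Theorem \ref{thm:k} in Section \ref{sect:k} and Theorem \ref{thm:immersion} in Section \ref{sect:immersion}. The last section describes what remains open.

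\section{Preliminaries}\label{sect:prelim}

Logarithms are natural. For $x\geq3$ we write $\lambda(x)=\log x/\log\log x$, and note that $\lambda(x)\geq1$.

As in \cite{JST}, we treat some vertices of a hypergraph as colours on the edges of a graph. To cover all uniformities at once, we let an edge carry several colours.

\begin{definition}
A \emph{$q$-coloured graph} is a graph in which each edge carries a set of exactly $q$ colours, and any two edges with a common vertex carry disjoint sets. It is \emph{$m$-bounded} if every vertex lies on at most $m$ edges and every colour is carried by at most $m$ edges.

A subgraph is \emph{rainbow} if no colour is carried by two of its edges. It is \emph{paired} if it is $2$-regular and every colour is carried by either none or exactly two of its edges.
\end{definition}

\begin{lemma}\label{lem:encode}
Let $k\geq3$, let $H$ be a linear $k$-graph of maximum degree at most $m$, and let $X\subseteq V(H)$ contain exactly $k-2$ vertices of every edge. Then there is an $m$-bounded $(k-2)$-coloured graph $G$ on $V(H)\setminus X$, with $e(H)$ edges and at most $|X|$ colours, which has a paired subgraph if and only if $H$ has a $2$-regular subhypergraph.
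\end{lemma}

\begin{proof}
For each $f\in E(H)$, let $f\setminus X$ be an edge of $G$ carrying the colours $f\cap X$. Since $H$ is linear, these edges are distinct, and two of them cannot share both a vertex and a colour. In any subhypergraph of $H$, the degree of a vertex outside $X$ is its degree in the corresponding subgraph of $G$, and the degree of $x\in X$ is the number of edges of that subgraph which carry $x$.
\end{proof}

A \emph{cover} of a hypergraph is a set of vertices meeting all of its edges. The next lemma splits a hypergraph into pieces, each having a cover nearly as small as its maximum degree allows. This is the only regularization needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:scales}
Let $K>1$ and $\Delta\geq1$, and let $H$ be a hypergraph of maximum degree at most $\Delta$. For integers $0\leq j\leq\log\Delta/\log K$, put $m_j=\Delta/K^j$. Then the edges of $H$ can be partitioned into hypergraphs $H_j$ such that $H_j$ has maximum degree at most $m_j$ and a cover of size at most $Ke(H_j)/m_j$.
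\end{lemma}

\begin{proof}
As long as an edge remains, delete a vertex of largest current degree together with the edges containing it. Say that a step has type $j$ if the number of edges it deletes lies in $(m_j/K,m_j]$. Every step has exactly one type. Let $H_j$ consist of the edges deleted in steps of type $j$.

The vertices deleted in these steps cover $H_j$, and there are at most $Ke(H_j)/m_j$ of them. Just before the first step of type $j$, all edges of $H_j$ were still present and the largest degree was at most $m_j$. Hence $H_j$ has maximum degree at most $m_j$.
\end{proof}

We also use a standard weighted form of passing to a subgraph of large minimum degree.

\begin{lemma}\label{lem:core}
Let $G$ be a graph and let $a:V(G)\to\mathbb{R}_{>0}$ satisfy $\sum_v a(v)\leq e(G)$. Then $G$ has a non-empty subgraph $G'$ with $d_{G'}(v)\geq a(v)$ for all $v\in V(G')$.
\end{lemma}

\begin{proof}
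Keep deleting vertices $v$ whose current degree is less than $a(v)$. If every vertex were deleted, we would have $e(G)<\sum_v a(v)$.
\end{proof}

\section{$2$-regular subhypergraphs}\label{sect:main}

We begin with an outline. Suppose that $G$ is a coloured graph with $n$ vertices and $nd$ edges, in which the colour classes have comparable sizes. We look for a paired subgraph. The starting point is an idea from \cite{JST}: count rainbow collections of disjoint paths, find two collections with the same endpoints and the same colours, and take their symmetric difference. In the resulting graph, each colour appears zero times or twice and all degrees are even. The only obstacle is a vertex of degree $4$, at which the two collections cross. In \cite{JST}, crossings are excluded by keeping the paths far apart, with a separate argument for graphs having many short cycles. These arguments need $d$ to be at least exponential in the length of the paths.

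We exclude crossings in a different way. Fix a matching $M$, and count only paths which alternate between edges inside and outside $M$. If two such paths pass through a vertex, then both use the edge of $M$ at that vertex, and this edge cancels.

It remains to check that enough paths are left. If $G$ is regular, then two consecutive steps of a path can be chosen in about $d^2$ ways, while a given edge lies in a random matching with probability about $1/d$. So a factor of about $d$ survives for every two steps. For paths of length $C\log n/\log d$, this outweighs the number of choices for the endpoints and the colours. To build such paths greedily, $d$ only has to be linear in their length. This leads to the condition $d\log d\geq C'\log n$. Irregular degrees are handled by weighting the vertices.

\subsection{Alternating forests}

\begin{definition}
An \emph{$(\ell,t)$-forest} in a $q$-coloured graph $G$ is a rainbow subgraph $F$ which is the vertex-disjoint union of $t$ paths, each with $2\ell$ edges. Given a matching $M$ of $G$, we call $F$ \emph{$M$-alternating} if every vertex of degree $2$ in $F$ lies on an edge of $E(F)\cap M$.
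\end{definition}

\begin{lemma}\label{lem:two forests}
Let $F$ and $F'$ be distinct $M$-alternating $(\ell,t)$-forests with the same set of leaves and the same set of colours. Then the edges in $E(F)\triangle E(F')$ form a paired subgraph.
\end{lemma}

\begin{proof}
The symmetric difference is non-empty. The degrees of a vertex $v$ in $F$ and $F'$ are at most $2$, and they have the same parity because the leaves agree. So $v$ has degree $0$, $2$ or $4$ in the symmetric difference. Degree $4$ would require $v$ to have degree $2$ in both forests, with no edge at $v$ in common. But if $v$ has degree $2$ in both, then both contain the unique edge of $M$ at $v$.

A colour used by the forests is carried by exactly one edge $f$ of $F$ and exactly one edge $f'$ of $F'$. If $f=f'$, the colour does not appear in the symmetric difference. Otherwise $f\notin E(F')$ and $f'\notin E(F)$, so it appears exactly twice.
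\end{proof}

\subsection{Counting alternating forests}

For a matching $N$, we write $V(N)$ for the set of vertices it covers.

\begin{lemma}\label{lem:matching}
Let $G$ be a graph, let $d>0$, and put $w(v)=d_G(v)+d$. There is a random matching $M$ of $G$ such that every matching $N$ of $G$ satisfies
$$\PP(N\subseteq M)\geq\left(\frac d8\right)^{|N|}\prod_{v\in V(N)}\frac1{w(v)}.$$
\end{lemma}

\begin{proof}
Select each edge $uv$ independently with probability $p(uv)=\frac{d}{2w(u)w(v)}$. Let $M$ be the set of selected edges which meet no other selected edge. Since $w(u)\geq d$ for all $u$, every vertex $v$ satisfies
$$\prod_{f\ni v}(1-p(f))\geq1-\sum_{f\ni v}p(f)\geq1-\frac{d_G(v)}{2w(v)}\geq\frac12.$$
We have $N\subseteq M$ whenever all edges of $N$ are selected and no other edge meeting $V(N)$ is. Therefore
$$\PP(N\subseteq M)\geq\prod_{f\in N}p(f)\prod_{v\in V(N)}\prod_{f\ni v}(1-p(f))\geq4^{-|N|}\prod_{f\in N}p(f),$$
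which is the stated bound.
\end{proof}

We now compare this random matching with a random greedy choice of a forest. The averaging at the end of the proof is in the spirit of the probabilistic proofs of set-pair inequalities, see Tuza \cite{Tuza}.

\begin{lemma}\label{lem:count}
Let $G$ be an $m$-bounded $q$-coloured graph with $n$ vertices and $nd$ edges. Let $\ell$ be an integer with $1\leq\ell\leq d/(48q)$, and let $t=\lceil\frac{nd}{10q\ell m}\rceil$. Then for some matching $M$ of $G$, the number of $M$-alternating $(\ell,t)$-forests is at least $(d/1152)^{\ell t}$.
\end{lemma}

\begin{proof}
Put $w(v)=d_G(v)+d$, so that $\sum_v w(v)=3nd$. We construct random paths $P_1,\dots,P_t$ one after the other.

Suppose that $j\leq t$ and that $P_1,\dots,P_{j-1}$ have been constructed. Remove from $G$ all edges which share a vertex or a colour with one of these paths. Each path has $2\ell+1$ vertices and $2q\ell$ colours, so the number of edges removed is at most
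$$(t-1)(2\ell+1+2q\ell)m\leq(t-1)\cdot5q\ell m\leq\frac{nd}2.$$
By Lemma \ref{lem:core} with $a(v)=w(v)/6$, the remaining graph has a non-empty subgraph $G_j$ in which every vertex $v$ has degree at least $w(v)/6$. Choose such a subgraph $G_j$, and a starting vertex $v_0\in V(G_j)$, by a fixed deterministic rule depending only on $P_1,\dots,P_{j-1}$.

We grow $P_j=v_0v_1\dots v_{2\ell}$ inside $G_j$. Given $v_0,\dots,v_i$ with $i<2\ell$, choose $v_{i+1}$ uniformly at random among the vertices for which $v_0\dots v_{i+1}$ is a rainbow path in $G_j$. At most $i$ edges at $v_i$ lead to an earlier vertex of this path, and at most $qi$ carry one of its colours. As $(q+1)i\leq4q\ell\leq d/12\leq w(v_i)/12$, the number of choices for $v_{i+1}$ is at least $w(v_i)/12$. In particular, the process always succeeds, and $P_1\cup\dots\cup P_t$ is an $(\ell,t)$-forest.

Let $\cF$ be the set of forests which can be produced. Each $F\in\cF$ comes from exactly one run of the process. Indeed, $P_1,\dots,P_{j-1}$ determine the starting vertex of $P_j$, and then $P_j$ must be the component of $F$ containing this vertex, traversed from it. Let $N_F$ be the matching formed by the edges $v_0v_1,v_2v_3,\dots,v_{2\ell-2}v_{2\ell-1}$ of all $t$ paths. It has $\ell t$ edges, and it covers precisely the vertices from which a random step was taken. Hence the probability $\pi(F)$ of producing $F$ satisfies
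$$\pi(F)\leq\prod_{v\in V(N_F)}\frac{12}{w(v)}=144^{\ell t}\prod_{v\in V(N_F)}\frac1{w(v)}.$$

Let $M$ be the random matching of Lemma \ref{lem:matching}. Since $N_F$ covers every vertex of degree $2$ in $F$, the forest $F$ is $M$-alternating whenever $N_F\subseteq M$. So the expected number of $M$-alternating members of $\cF$ is at least
$$\sum_{F\in\cF}\PP(N_F\subseteq M)\geq\left(\frac{d}{8\cdot144}\right)^{\ell t}\sum_{F\in\cF}\pi(F)=\left(\frac d{1152}\right)^{\ell t}.$$
Some outcome of $M$ attains this bound.
\end{proof}

\subsection{Combining the above}

All of our upper bounds rest on the following lemma.

\begin{lemma}\label{lem:key}
For every positive integer $q$ there is $\Delta_0(q)$ such that the following holds whenever $\Delta\geq\Delta_0(q)$ and $1\leq m\leq\Delta$. Let $G$ be an $m$-bounded $q$-coloured graph with at most $n$ vertices and at most $s$ colours. If
$$e(G)\geq400q\lambda(\Delta)n\qquad\text{and}\qquad sm\leq3(\log\Delta)^{\frac1{10q}}e(G),$$
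then $G$ has a paired subgraph.
\end{lemma}

\begin{proof}
We may assume that $G$ has exactly $n$ vertices. Let $d=e(G)/n\geq400q\lambda(\Delta)$. For $\Delta$ large in terms of $q$, we have $\log d\geq\frac12\log\log\Delta$ and $3(\log\Delta)^{1/(10q)}\leq d^{1/(8q)}$. Thus
\begin{equation}\label{eq:conditions}
d\log d\geq200q\log m\qquad\text{and}\qquad sm\leq d^{\frac1{8q}}\cdot nd.
\end{equation}
Let $\ell=\lfloor d/(48q)\rfloor$ and $t=\lceil\frac{nd}{10q\ell m}\rceil$. As $d$ is large, $\ell\geq d/(50q)$, and so the first inequality in \eqref{eq:conditions} gives $m^2\leq d^{\ell/2}$.

An $(\ell,t)$-forest has $2t$ leaves and $2q\ell t$ colours. We have $t\geq\frac{nd}{10q\ell m}\geq\frac{4n}m$. Together with \eqref{eq:conditions}, this yields
$$\frac{\mathrm{e}n}{2t}\leq m\qquad\text{and}\qquad\frac{\mathrm{e}s}{2q\ell t}\leq\frac{5\mathrm{e}sm}{nd}\leq14d^{\frac1{8q}}.$$
The number of ways to choose the set of leaves and the set of colours is therefore at most
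$$\binom n{2t}\binom s{2q\ell t}\leq m^{2t}\big(14^{2q}d^{1/4}\big)^{\ell t}\leq\big(14^{2q}d^{3/4}\big)^{\ell t}<\left(\frac d{1152}\right)^{\ell t},$$
where the last step holds because $d$ is large in terms of $q$. By Lemma \ref{lem:count}, there are a matching $M$ and two distinct $M$-alternating $(\ell,t)$-forests with the same leaves and the same colours. Lemma \ref{lem:two forests} now provides a paired subgraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=\max\{13200,\Delta_0(1)\}$ and $\lambda=\lambda(\Delta)$. Let $H$ be a linear $3$-graph with $n$ vertices, maximum degree at most $\Delta$ and at least $C\lambda^2n$ edges. Since $Cn\leq e(H)\leq\Delta n$, we have $\Delta\geq\Delta_0(1)$.

Apply Lemma \ref{lem:scales} with $K=(\log\Delta)^{1/10}$. There are at most $10\lambda+1\leq11\lambda$ pieces, so one of them, $H'$ say, has at least $C\lambda n/11\geq1200\lambda n$ edges. For some $1\leq m\leq\Delta$, it has maximum degree at most $m$ and a cover $X_0$ with $|X_0|m\leq Ke(H')$.

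Let $X$ be a uniformly random subset of $X_0$. An edge of $H'$ has one, two or three vertices in $X_0$, so it has exactly one vertex in $X$ with probability at least $3/8$. Fix $X$ for which at least $e(H')/3$ edges have this property, and apply Lemma \ref{lem:encode} to these edges. We obtain an $m$-bounded $1$-coloured graph $G$ with at most $|X|$ colours, such that
$$e(G)\geq400\lambda n\qquad\text{and}\qquad|X|m\leq3Ke(G).$$
By Lemma \ref{lem:key}, $G$ has a paired subgraph, so $H$ has a $2$-regular subhypergraph. The bound on $f(n)$ is the case $\Delta=n$, as all degrees in a linear hypergraph on $n$ vertices are at most $n$.
\end{proof}

The second half of Theorem \ref{thm:balanced} comes from a standard girth construction; compare the lower bound of the same order in \cite{DHL} for even subhypergraphs of bounded degree. We use the theorem of Erd\H os and Sachs \cite{ES} that for all $d,g\geq3$, there is a $d$-regular graph of girth at least $g$ on at most $4d^g$ vertices.

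\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $H$ satisfy the assumptions of the first statement. Let $X$ be its smallest part and let $m\leq n$ be its maximum degree. Since $H$ is $(\log n)^{1/10}$-balanced, $|X|m\leq(\log n)^{1/10}e(H)$. Lemma \ref{lem:encode} and Lemma \ref{lem:key}, with $q=1$ and $\Delta=n$, give a $2$-regular subhypergraph.

For the second statement, let $d$ be large. Take the Erd\H os--Sachs graph with $g=2d+1$, and let $G$ be its bipartite double cover. Then $G$ is a $d$-regular bipartite graph of girth greater than $2d$, on $N$ vertices with $2d\leq N\leq8d^{2d+1}$. Partition $E(G)$ into perfect matchings $M_1,\dots,M_d$. Add new vertices $x_1,\dots,x_d$, and let $H$ have the edges $x_iyz$ for $yz\in M_i$.

The $3$-graph $H$ is linear, $3$-partite and $1$-balanced. A $2$-regular subhypergraph would have at most $2d$ edges, since each edge contains some $x_i$. It would thus give a cycle of length at most $2d$ in $G$, which is impossible. Finally, $H$ has $n=N+d\leq d^{3d}$ vertices, which implies $d\geq\lambda(n)/3$. Hence $e(H)=dN/2\geq dn/3\geq n\lambda(n)/9$.
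\end{proof}

\section{Higher uniformity}\label{sect:k}

To apply Lemma \ref{lem:key} to a $k$-graph, we need a small set containing $k-2$ vertices of every edge. A cover supplies one of them. We obtain the other $k-3$ by sampling vertices with probability roughly proportional to their degrees, at the cost of discarding most edges.

\begin{lemma}\label{lem:sample}
Let $k\geq4$, let $n$ be sufficiently large in terms of $k$, and let $1\leq m\leq n$. Let $H$ be a linear $k$-graph on $n$ vertices with maximum degree at most $m$ and a cover $X_0$ of size at most $2e(H)/m$. If $H$ has no $2$-regular subhypergraph, then
$$e(H)\leq n\big(1600k\,2^k\,m^{k-3}\lambda(n)\big)^{\frac1{k-2}}.$$
\end{lemma}

\begin{proof}
Write $D=e(H)/n\leq m$ and $\rho=2^{-k}(D/m)^{k-3}$. If the conclusion fails, then $\rho D\geq1600k\lambda(n)$, and in particular $\rho m\geq1$. We show that $H$ then has a $2$-regular subhypergraph.

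Let $p_v=1/2$ for $v\in X_0$, and $p_v=\max\{d_H(v),D\}/(2m)$ for all other $v$. Then
$$\frac{\max\{d_H(v),D\}}{2m}\leq p_v\leq\frac12\qquad\text{for every }v\in V(H).$$
Form a set $X$ by including each $v$ independently with probability $p_v$. We have
$$\EE|X|\leq\frac{|X_0|}2+\sum_v\frac{d_H(v)+D}{2m}\leq\frac{(k+3)e(H)}{2m}\leq\frac{ke(H)}m.$$

For $f\in E(H)$, let $a_f=\PP(|f\cap X|=k-2)$. Since $f$ meets $X_0$, we have $a_f\geq\frac12(\frac D{2m})^{k-3}\frac14=\rho$. If $|f\cap X|=k-2$, then \emph{select} $f$ with probability $\rho/a_f$, using an independent coin for each edge. Every edge is thus selected with probability exactly $\rho$.

Let $f$ and $f'$ be distinct edges containing a vertex $v$. By linearity they share no other vertex, so their selections are independent once we condition on whether $v\in X$. Either condition has probability at least $p_v$, which gives
$$\PP(f'\text{ is selected}\mid f\text{ is selected})\leq\frac{\rho}{p_v}.$$
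Given that $f$ is selected, the expected number of other selected edges meeting $f$ is therefore at most $\sum_{v\in f}d_H(v)\rho/p_v\leq2k\rho m$.

Let $H'$ consist of the selected edges which meet at most $4k\rho m$ other selected edges. Its maximum degree is at most $m'=\min\{5k\rho m,n\}$. By Markov's inequality, $\EE\,e(H')\geq\rho e(H)/2$. Consequently
$$\EE\Big(e(H')-\frac{\rho m}{4k}|X|\Big)\geq\frac{\rho e(H)}4,$$
and we fix an outcome for which the quantity in brackets is at least $\rho e(H)/4$. For this outcome,
$$e(H')\geq\frac{\rho Dn}4\geq400k\lambda(n)n\qquad\text{and}\qquad|X|m'\leq20k^2e(H').$$
Every edge of $H'$ has exactly $k-2$ vertices in $X$. As $n$ is large, the graph obtained from $H'$ in Lemma \ref{lem:encode} satisfies the conditions of Lemma \ref{lem:key}, with $q=k-2$, $\Delta=n$ and $m'$ in place of $m$. So $H'$ has a $2$-regular subhypergraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
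We may assume that $n$ is large. Let $H$ be a linear $k$-graph on $n$ vertices with no $2$-regular subhypergraph. Apply Lemma \ref{lem:scales} with $K=2$ and $\Delta=n$, and then apply Lemma \ref{lem:sample} to each piece $H_j$ with $m=n/2^j$. This gives
$$e(H)\leq n\big(1600k\,2^k\lambda(n)\big)^{\frac1{k-2}}\sum_{j\geq0}\left(\frac n{2^j}\right)^{\frac{k-3}{k-2}}.$$
Since $\frac{k-3}{k-2}\geq\frac12$, the sum is at most $4n^{1-\frac1{k-2}}$, and the theorem follows.
\end{proof}

\section{Hypergraph immersion}\label{sect:immersion}

The following reduction is due to Janzer, Sudakov and Tomon \cite{JST}. We recall it so that the paper is self-contained.

\begin{proof}[Proof of Theorem \ref{thm:immersion}]
Let $H$ be a $3$-graph with $n\geq3$ vertices and at least $Cn^2\lambda(n)^2$ edges, where $C$ is the constant from Theorem \ref{thm:main}. Consider the $3$-graph whose vertices are the pairs in $V(H)$, with an edge $\{uv,vw,wu\}$ for each $uvw\in E(H)$. It is linear, and it has fewer than $n^2$ vertices and maximum degree at most $n$. By Theorem \ref{thm:main} it has a $2$-regular subhypergraph. In other words, $H$ has a non-empty subhypergraph $H'$ in which each pair lies in zero or two edges. The link of each vertex of $H'$ is then a disjoint union of cycles.

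Create a vertex $(u,Z)$ for each $u\in V(H')$ and each cycle $Z$ in the link of $u$. Lift each edge $uvw$ of $H'$ to a triangle by replacing $u$ with $(u,Z)$, where $Z$ is the cycle containing $vw$, and doing the same for $v$ and $w$. The two edges of $H'$ through a pair $uv$ select the same copy of $u$ and the same copy of $v$. Hence each such pair lifts to a single $1$-face, and the link of $(u,Z)$ is a copy of $Z$. Every component of the resulting complex is therefore a triangulated closed surface. The map $(u,Z)\mapsto u$ is injective on $1$-faces and on $2$-faces, as required.
\end{proof}

\section{Concluding remarks}

We have not determined the order of magnitude of $f(n)$. The bounds now stand at
$$\Omega(n\log n)\leq f(n)\leq O\left(\frac{n(\log n)^2}{(\log\log n)^2}\right).$$
We expect that $f(n)=\Theta(n\log n)$, but we were unable to prove this. One factor of $\log n/\log\log n$ in the upper bound is the number of pieces in Lemma \ref{lem:scales}, and the other is the average degree needed within a piece. The construction in Theorem \ref{thm:balanced} shows that the second factor is necessary, so a better bound would have to exploit several pieces together.

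For $k\geq4$, the exponent of $f_2^{(k)}(n)$ lies between $2-\frac2{k-1}$ and $2-\frac1{k-2}$, by \eqref{eq:known} and Theorem \ref{thm:k}. These two expressions agree at $k=3$. The first open case is whether $f_2^{(4)}(n)=n^{4/3+o(1)}$. This appears to call for small $2$-regular subhypergraphs in $3$-graphs, of the size at which the hypergraph Moore bound guarantees subhypergraphs with all degrees even. That bound was recently proved in its sharp form by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} and by Schmidhuber and Hastings \cite{SH}, but it does not bound the degrees.

\begin{thebibliography}{99}

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. The hypergraph Moore bound. arXiv:2607.14068, 2026.

\bibitem{DHL} D.~Dellamonica, P.~Haxell, T.~\L uczak, D.~Mubayi, B.~Nagle, Y.~Person, V.~R\"odl, M.~Schacht and J.~Verstra\"ete. On even-degree subgraphs of linear hypergraphs. \emph{Combin. Probab. Comput.} 21 (2012), 113--127.

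\bibitem{ES} P.~Erd\H os and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{HK} J.~Han and J.~Kim. Two-regular subgraphs of odd-uniform hypergraphs. \emph{J. Combin. Theory Ser. B} 128 (2018), 175--191.

\bibitem{JS} O.~Janzer and B.~Sudakov. Resolution of the Erd\H os--Sauer problem on regular subgraphs. \emph{Forum Math. Pi} 11 (2023), e19.

\bibitem{JST} O.~Janzer, B.~Sudakov and I.~Tomon. Regular subgraphs of linear hypergraphs. arXiv:2208.10457, 2022.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete. Two-regular subgraphs of hypergraphs. \emph{J. Combin. Theory Ser. B} 99 (2009), 643--655.

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.

\bibitem{SH} A.~Schmidhuber and M.~B. Hastings. A spectral proof of the hypergraph Moore bound. arXiv:2607.26028, 2026.

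\bibitem{Tuza} Zs.~Tuza. Inequalities for two-set systems with prescribed intersections. \emph{Graphs Combin.} 3 (1987), 75--80.

\end{thebibliography}

\end{document}
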